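# Deterministic $k$-Connectivity with Known Deletion Order in Optimal $O(\log n)$ Amortised Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pairwise $k$-vertex-connectivity in a general graph under edge insertions, subdivisions and deletions. Insertions and queries arrive online, and each new edge comes with a key that places it in the order of future deletions. This model contains the incremental, sliding window and backtracking settings.

For every fixed $k$, we give a deterministic linear-space data structure with $O(\log n)$ amortised time per operation, which is optimal in the cell-probe model. The keys need not be accurate: deleting the edge of rank $r$ costs $O(\log n+r)$. The same bounds hold for $k$-edge-connectivity and for connectivity under $k$ vertex failures. For $k\ge5$, we know of no published polylogarithmic bound for pairwise $k$-vertex-connectivity, even under insertions alone.

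## 1 Introduction & preliminaries

Two vertices are *$k$-connected* if they are joined by $k$ internally vertex-disjoint paths. Dynamic algorithms for this relation have been developed one value of $k$ at a time, each resting on a structure theorem: spanning forests for $k=1$, block-cut trees for $k=2$, and SPQR-trees for $k=3$. Most recently, Christiansen and Rotenberg [5] maintained triconnectivity under insertions and subdivisions in $O(\log^2n)$ worst-case time. They ask whether $O(\log n)$ is possible in general graphs, and they list polylogarithmic time with deletions as an open problem.

In this work we treat all constant $k$ at once and allow deletions, provided that their relative order is known. We determine the amortised complexity of this problem: it is $\Theta(\log n)$ for every $k$. In this model, higher connectivity costs only a constant factor more than ordinary connectivity.

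### 1.1 Related Work

Under insertions, inverse-Ackermann amortised time is known for $k\le3$ [7, 16, 23, 24], and logarithmic amortised time for $k=4$ [13]. The first polylogarithmic worst-case bound for $k=3$ is due to Holm and Rotenberg [11], and it was improved in [5]. Adena, Henzinger, Kern and Rutschmann [1] maintain the *global* vertex connectivity $\kappa$ under insertions, with a Monte Carlo algorithm of amortised time $O(\kappa^4\log^2n)$. Their structure does not answer pairwise queries.

Under arbitrary deletions, polylogarithmic bounds are known for $k\le2$ [9, 10]. Sparsification gives $O(n)$ time for $k=3$ and $O(n\alpha(n))$ for $k=4$ [8]. Jin and Sun [12] obtain $n^{o(1)}$ time for $k$-*edge*-connectivity.

When the deletion order is known, ordinary connectivity takes $O(\log n)$ time, by keeping a maximum spanning forest in a link-cut tree [22]. Peng and Rubinstein [19] convert worst-case incremental algorithms to this model with polylogarithmic overhead, and [3, 17] do so for predicted deletions. These reductions give polylogarithmic time for $k\le3$. If the *entire* sequence of updates and queries is given offline, $O(\log n)$ time is known for $k\le3$ [20], and polylogarithmic time for $k$-edge-connectivity [4].

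### 1.2 Our contribution

Let $G$ be a simple graph with $n$ vertices, initially without edges. Each edge has a key, and keys can be compared in constant time. The *rank* of an edge is the number of current edges whose key is at most its own. We support the following operations.

- $\mathrm{InsertEdge}(u,v,\tau)$: Add the edge $uv$ with key $\tau$.
- $\mathrm{Subdivide}(e)$: Put a new vertex on $e$. Both new edges inherit its key.
- $\mathrm{DeleteEdge}(e)$: Remove $e$.
- $\mathrm{Cut}(U_0,U_1,F)$: The arguments are disjoint sets of at most $k$ vertices each. Find a smallest set of vertices and edges that contains $F$, avoids $U_0\cup U_1$, and separates $U_0$ from $U_1$, or report that every such set has more than $k$ elements.

By Menger's theorem, $\mathrm{Cut}(\{u\},\{v\},\emptyset)$ decides whether $u$ and $v$ are $k$-connected. A nonempty $F$ models vertex failures. In Section 4 we prove

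**Theorem 1.** *For every fixed $k$, there is a deterministic linear-space data structure that supports* InsertEdge, Subdivide *and* Cut *in $O(\log n)$ amortised time, and deletes an edge of rank $r$ in $O(\log n+r)$ amortised time.*

If the keys give the true deletion order, then $r=1$. Using the insertion time as key gives sliding windows, and using its negative gives backtracking. Standard reductions yield

**Corollary 2.** *For every fixed $k$:*

1. *Pairwise $k$-edge-connectivity can be maintained under* InsertEdge *and* DeleteEdge *within the bounds of Theorem 1.*
2. *The global vertex connectivity, capped at $k$, can be maintained deterministically under $m$ insertions in $O((n+m)\log n)$ total time.*

In Section 5 we observe that the argument of Pătraşcu and Demaine [18] works for sliding windows, so Theorem 1 is tight.

**Theorem 3.** *With cells of $O(\log n)$ bits, every deterministic structure for connectivity queries needs $\Omega(\log n)$ amortised cell probes per operation, even if edges are deleted in the order of their insertion.*

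Our bounds are amortised, so they do not replace the worst-case bounds of [5]. They also do not settle the case of arbitrary deletions.

### 1.3 Techniques and challenges

We keep $O(\log n)$ nested partitions of the edges. Level $j$ has size $O(2^j)$ and is rebuilt every $2^j$ steps, in the spirit of the logarithmic method [2] and the multi-level sparsifiers of [12]. In such hierarchies, one change at a level usually causes several changes at the next, which rules out logarithmic depth.

We avoid this by keeping every piece *linked*: cutting through a piece is never cheaper than deleting some of its boundary vertices. This is a form of well-linkedness, which goes back to Robertson and Seymour [21]. Splitting until all pieces are well-linked is used in [4], and the transitivity of well-linkedness is central to Korhonen's work [14, 15]. A linked piece stays linked when its sub-pieces are refined, so most changes do not propagate.

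Three difficulties remain.

- Pieces may have unbounded boundary and treewidth, yet violations must be found in constant time. We keep the pieces *unbreakable*, using the static algorithm of [14] (Section 2).
- Refining a sub-piece can destroy unbreakability. We repair it while moving only few boundary vertices (Section 3).
- A query vertex may not be deleted, and it may lie on the boundary of unboundedly many pieces. We weight the boundaries so that every vertex is already protected in all but $O(1)$ of its pieces (Section 4).

### 1.4 Preliminaries

We work on a word RAM, and $O(\cdot)$ hides computable factors that depend only on $k$.

Internally, every edge is subdivided once by a *midpoint*, and both halves get its key. From now on $G$ denotes this subdivided graph. Separators in Cut become vertex sets, and $U_0\cup U_1$ is an independent set. An operation becomes $O(1)$ *steps*. A step inserts an edge, deletes an edge, replaces an edge by a path of length three, or asks a query. It *names* at most $3k$ vertices: the ends of the inserted edge, the two new vertices, or the arguments of the query.

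A *cut* is a labelling $x\colon V\to\{0,1,\bot\}$. Its *order* is the number of vertices labelled $\bot$ plus the number of edges joining a $0$ to a $1$. A cut is *small* if its order is at most $k$. A small cut of a graph is also a small cut of each of its subgraphs.

## 2 Lean Tree Decompositions

In this section we recall our only external tool and put it in the form we need. A *separation* of a graph is a pair $(A,A')$ of sets that cover its vertices, with no edge between $A\setminus A'$ and $A'\setminus A$. The following properties hold for every $(K+1)$-lean tree decomposition.

**Theorem 4** (Korhonen [14]). *For fixed $K$, one can deterministically compute in linear time a tree decomposition of a given graph such that*

1. *adjacent bags share at most $K$ vertices, and*
2. *for every bag and every separation $(A,A')$ with $|A\cap A'|\le K$, one of $A$ and $A'$ contains at most $K$ vertices of the bag.*

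Consider a family of vertex sets, partitioned into subfamilies called *parts*. Let $p(z)$ be the number of parts in which the vertex $z$ occurs. The *overlap* of the partition is $\sum_z(p(z)-1)$, summed over the vertices that occur.

**Lemma 5.** *Fix $K$ and $\beta$, and let $J_0=(K+3\cdot2^K+1)\beta$. Let $\mathcal K$ be a family of vertex sets with positive weights. In time $O(\sum_{Y\in\mathcal K}(1+|Y|))$ we can partition $\mathcal K$ into $r$ parts such that*

1. *either $r=1$ or every part has weight more than $\beta$;*
2. *the overlap is at most $Kr$;*
3. *if $S\subseteq\mathcal K$ shares at most $K$ vertices with $\mathcal K\setminus S$, then in every part, either the members in $S$ or the members outside $S$ have total weight at most $J_0$.*

*Proof.* Build a graph on the vertices of the members. For each member $Y$, add a new clique $C_Y$ of $K+1$ vertices, completely joined to $Y$. Apply Theorem 4. Exactly one bag contains $C_Y$. This bag contains $Y$, because $C_Y\cup\{z\}$ is a clique for each $z\in Y$. Assign $Y$ to its node.

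Root the tree and process it bottom-up. A node $t$ collects its own members and those passed up by its children. If their weight exceeds $\beta$, or $t$ is the root, they form the *batch* of $t$. Otherwise they are passed up.

In the batch of $t$, consider the members not assigned to $t$, and connect two of them if they share a vertex outside the bag of $t$. Call the components *bridges*. A bridge was passed up by a single child. Hence it has weight at most $\beta$, and it meets the bag in at most $K$ vertices, which we call its *foot*.

While the bridges with some foot weigh more than $3\beta$, remove a set of them with weight in $(\beta,2\beta]$ and make it a part. The rest of the batch is its *central* part. Every part now weighs more than $\beta$, except possibly the central part of the root. If that part weighs at most $\beta$, merge it with another part, if there is one. This gives (1). The time is linear, since all feet can be grouped by one radix sort.

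For (2), list the parts before the merge, with batches in preorder and the central part first in each batch. A central part meets earlier parts only in vertices common to its bag and the parent bag. Any other part meets them only in its foot. So each part after the first adds at most $K$ to the overlap.

For (3), the unions of the sets $Y\cup C_Y$ over $S$ and over $\mathcal K\setminus S$ form a separation $(A,A')$ with $|A\cap A'|\le K$. Consider the central part at $t$, and suppose by symmetry that $A$ contains at most $K$ vertices of the bag. Then no member assigned to $t$ is in $S$. A bridge that is only partly in $S$ contains its own vertex of $A\cap A'$ outside the bag, so there are at most $K$ such bridges. A bridge inside $S$ has its foot in $A$, which leaves $2^K$ possible feet. Thus $S$ has weight at most $(K+3\cdot2^K)\beta$ in the central part. The other parts weigh at most $2\beta$, and the merge adds at most $\beta$. ∎

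## 3 Linked Tilings

In this section we define the partitions that represent the graph, show how they answer queries, and show how to keep their pieces unbreakable.

### 3.1 Tilings

**Definition 6.** A *tiling* is a partition of the edges into *pieces*, together with a set $Z$ of *exposed* vertices that contains every vertex lying in two pieces. The *ports* of a piece are its exposed vertices. The *size* of a piece is one plus its number of ports, and the size of a tiling is the total size of its pieces.

For a cut $x$, let $\mathrm{cost}_x(X)$ count the unexposed vertices of $X$ labelled $\bot$ and the edges of $X$ that join a $0$ to a $1$. The costs of all pieces, plus the number of exposed vertices labelled $\bot$, add up to at most the order of $x$.

Put $W=k+1$. For an independent set $Q$, let $w_Q$ give weight $W$ to the vertices of $Q$ and weight $1$ to all others. Write $w_Q^c(X)$ for the weight of the ports of $X$ labelled $c$.

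**Definition 7.** A piece $X$ is *$Q$-linked* for $x$ if
$$\mathrm{cost}_x(X)\ \ge\ \min\{w_Q^0(X),\,w_Q^1(X)\}.$$
It is *linked* if it is $\emptyset$-linked.

A single edge with both ends exposed is $Q$-linked for every cut, because $Q$ is independent.

### 3.2 Answering queries

**Lemma 8.** *Let $Q=U_0\cup U_1$. Suppose a tiling of $G$ has size $O(1)$, exposes $Q\cup F$, and has all pieces $Q$-linked for all small cuts. Then $\mathrm{Cut}(U_0,U_1,F)$ can be answered in $O(1)$ time.*

*Proof.* Enumerate the labellings of the ports and of $Q\cup F$ that give $U_0,U_1,F$ the labels $0,1,\bot$, and in which no piece has both a port labelled $0$ and a port labelled $1$. In each of them, the vertices labelled $\bot$ form a valid separator. Return a smallest one if it has at most $k$ vertices.

To see that this is optimal, let $x$ be a small cut defined by a smallest valid separator. In each piece, choose a label $c$ minimising $w_Q^c$ under $x$, and relabel the ports with that label to $\bot$. Their weight is at most the cost of the piece, which is less than $W$, so none of them is in $Q$. The result is one of the enumerated labellings, and its number of $\bot$ labels is at most the order of $x$. ∎

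### 3.3 Clusters

For the rest of this section, fix a graph $H$ and a tiling of $H$ whose pieces are linked for every small cut of $H$. Call these pieces *children*. We regard a piece $X$ of a coarser tiling as a set of children, and we require every vertex exposed in the coarser tiling to be exposed in the finer one.

The *mass* of a set of children is their total size. The *load* of a vertex in $X$ is the number of children in $X$ that have it as a port. For $S\subseteq X$, let $\mathrm{sep}(S)$ be the set of vertices shared by $S$ and $X\setminus S$.

**Definition 9.** Fix a small cut and a label $c\in\{0,1\}$. A *$c$-child* is a child with at least one port labelled $c$ and at most $k$ ports labelled $1-c$. Connect two $c$-children of $X$ if they share a vertex labelled $c$. The components are the *$c$-clusters* of $X$.

We call $X$ *$D$-unbreakable* if, for every small cut, there is a label $c$ such that all $c$-clusters of $X$ have mass at most $D$.

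Subsets of a $D$-unbreakable piece are $D$-unbreakable. Put $\eta=k(3k+1)$. Given the cut and $c$, call a port of a child *defective* if one of the following holds:

- it is labelled $\bot$;
- it is labelled $1-c$ and belongs to a $c$-child;
- it is labelled $c$ and belongs to a child that is not a $c$-child.

**Lemma 10.** *Fix a small cut and a label $c$.*

1. *At most $k$ children that are not $c$-children have a port labelled $c$, and each has at most $k$ such ports.*
2. *At most $\eta$ vertices are defective. In particular, $|\mathrm{sep}(S)|\le\eta$ for every union $S$ of $c$-clusters.*
3. *If the children of $X$ that are not $c$-children have mass at most $D$, then its $(1-c)$-children have mass at most $D+\eta$.*

*Proof.* Call a child *mixed* if it has ports with both labels $0$ and $1$. By linkedness, a mixed child has positive cost, and one of the two labels occurs on at most $k$ of its ports. So there are at most $k$ mixed children, and (1) follows.

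At most $k$ vertices are labelled $\bot$. Every other defective vertex comes from a mixed child, and each mixed child accounts for at most $k$ of them. This gives (2).

A child that is both a $0$-child and a $1$-child is mixed and has size at most $3k+1$. This gives (3). ∎

### 3.4 Updates

Let $b$ be a constant depending only on $k$, to be chosen in Section 4.3. Set
$$B=b+\eta,\qquad K=B+\eta,\qquad \beta=Kb,\qquad J=J_0+\eta+\beta+B^2,$$
where $J_0$ comes from Lemma 5 with these values of $K$ and $\beta$.

Suppose a child $Y$ is *refined*: some of its vertices become exposed, and it is partitioned into linked *fragments*. One fragment, the *heir*, keeps the identity of $Y$. The *volume* $\Delta$ of the refinement is the total size of the other fragments plus the number of newly exposed vertices.

**Lemma 11.** *Let $X$ be $B$-unbreakable, and refine one of its children with volume $\Delta\ge1$. In $O(\Delta)$ time we can partition $X$ into $r\ge1$ pieces that are $J$-unbreakable. If $r>1$, then every piece has mass more than $\beta$, the overlap is at most $K(r+1)$, and all pieces except one* main *piece have $O(r)$ ports in total.*

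*Proof.* Call the former ports of $Y$ *old*. Call the heir *large* if it has more than $B+2k$ old ports. Let $\mathcal F$ consist of all fragments except a large heir. Its mass is $O(\Delta)$.

Apply Lemma 5 to the port sets of $\mathcal F$, weighted by size, together with a dummy member of weight $J_0+1$. The dummy consists of those ports of members of $\mathcal F$ that are old or that belong to a large heir. Then replace the dummy by all children of $X$ outside $\mathcal F$, and call its part the main piece. If the main piece has mass at most $\beta$, add another part to it, if there is one.

The dummy contains every vertex that $\mathcal F$ shares with the other children, so the bounds on mass and overlap follow from Lemma 5. A port of any other piece either lies in a second part, or was a port of $X$. In the latter case it is old, and so it lies in the dummy. Hence the overlap bounds the number of these ports up to a factor of two.

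It remains to prove unbreakability. Fix a small cut, and let $c$ be a label whose clusters had mass at most $B$ before the refinement. At most $B$ old ports are labelled $c$: either $Y$ was a $c$-child and had size at most $B$, or Lemma 10(1) applies. A large heir therefore has more than $k$ ports labelled $1-c$, and it is not a $c$-child.

Let $S$ be the set of $c$-children in $\mathcal F$. A vertex that $S$ shares with another fragment or with the dummy is defective or is an old port labelled $c$. There are at most $\eta+B=K$ such vertices, so Lemma 5(3) applies to $S$.

Consider a part without the dummy. By Lemma 10(3), its $c$-children or its $(1-c)$-children have total mass at most $J_0+\eta$. Uniting it with a main piece of mass at most $\beta$ keeps this total below $J$.

In the part with the dummy, $S$ has mass at most $J_0$, since the dummy alone is heavier than that. A $c$-cluster without fragments lies inside an old $c$-cluster. In a $c$-cluster with fragments, every other child lies in an old $c$-cluster that contains an old port labelled $c$. There are at most $B$ such old clusters, so the mass is at most $J_0+B^2$. ∎

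## 4 A Hierarchy of Linked Tilings

The data structure consists of tilings $\mathcal P_h,\dots,\mathcal P_0$ of $G$, called *levels*, each coarser than the one before. At each level some edges are *loose*. A loose edge is a piece by itself, with both ends exposed. At level $h$ all edges are loose, and an edge that is loose at level $j$ is also loose at level $j+1$.

The other edges and pieces of level $j$ are *stable*. The stable edges form the graph $H$ of Section 3.3, and the children are the pieces of level $j+1$ inside $H$. New edges are loose, and only loose edges are deleted. So until the level is rebuilt, $H$ changes only by subdivisions. In Sections 4.1–4.4 we describe a single level $j<h$.

### 4.1 Splitting pieces

In each stable piece $X$, every port is either *light*, with weight $1$, or *heavy*, with weight $W$. A vertex may be light in one piece and heavy in another. Let $\omega(X)$ be the total weight of the ports of $X$. Whenever we partition a piece, we expose the vertices shared by its parts.

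**Definition 12.** Let $P=\max\{J+k,\ kbB\}$. A *patch* of $X$ is a set $S\subseteq X$ of mass at most $P$ that is connected through shared vertices of load at most $P$. Let $\nu(S)$ be the number of unexposed vertices in $\mathrm{sep}(S)$. Partitioning $X$ into $S$ and $X\setminus S$ is

- a *density split* if $|\mathrm{sep}(S)|\le\eta$ and both sides have mass more than $b$;
- a *linking split* if $|\mathrm{sep}(S)|\le k$ and, for each side, the ports of $X$ that occur only on that side weigh more than $\nu(S)$.

To *settle* a level is to perform such splits until none is possible. We maintain the following invariants, where $d$ is a constant defined in Section 4.2.

- **(I-1)** Every stable piece is $B$-unbreakable.
- **(I-2)** Every unexposed vertex has load at most $b$.
- **(I-3)** No patch admits a density split or a linking split.
- **(I-4)** Every vertex is light in at most $d$ pieces.

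**Lemma 13.** *A $J$-unbreakable piece that admits no density split is $B$-unbreakable.*

*Proof.* Fix a small cut and a label $c$ whose clusters have mass at most $J$. If they all have mass at most $b$, we are done. Otherwise let $S$ be a cluster of mass more than $b$. Its vertices labelled $c$ have load at most $J+k$ by Lemma 10(1), so $S$ is a patch. Also $|\mathrm{sep}(S)|\le\eta$ by Lemma 10(2). Hence the rest of the piece has mass at most $b$. By Lemma 10(3), the $(1-c)$-children have mass at most $b+\eta=B$. ∎

The next lemma shows that these local tests certify linkedness.

**Lemma 14.** *Assume (I-1), (I-2) and (I-3). Let $Q$ be an independent set of exposed vertices that are heavy in all their stable pieces. If all children are $Q$-linked for a small cut $x$, then so is every stable piece.*

*Proof.* Suppose $\mathrm{cost}_x(X)<\min\{w_Q^0(X),w_Q^1(X)\}$. We find a linking split of $X$, contradicting (I-3).

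Let $c$ be the label given by (I-1). A child $Y$ of $X$ *leans* if $w_Q^c(Y)>w_Q^{1-c}(Y)$. If $Y$ leans, then $w_Q^{1-c}(Y)\le\mathrm{cost}_x(Y)\le k$, so $Y$ is a $c$-child. Otherwise $w_Q^c(Y)\le\mathrm{cost}_x(Y)$. Let $N$ consist of

- the ports of children of $X$ that are labelled $\bot$ and are unexposed at this level,
- the ports of leaning children that are labelled $1-c$, and
- the ports of the other children of $X$ that are labelled $c$.

Then $w_Q(N)\le\mathrm{cost}_x(X)$. Let $N^\circ$ be the set of unexposed vertices in $N$. Subtracting the exposed part of $N$ from our assumption gives:

$(*)$ For each of the labels $0$ and $1$, the ports of $X$ outside $N$ with that label have $w_Q$-weight more than $|N^\circ|$.

Connect two leaning children if they share a vertex that is labelled $c$ or is unexposed. Call the components *groups*. For a group $S$, every vertex of $\mathrm{sep}(S)$ lies in $N$ or is a port of $X$ labelled $\bot$. Hence $|\mathrm{sep}(S)|\le k$. An unexposed vertex lies in at most one group, so $\sum_S\nu(S)\le|N^\circ|$.

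At a port of $X$ outside $N$ with label $c$, all children lean and lie in one group. By $(*)$, there is therefore a group $S$ such that the ports occurring only in $S$ have $w_Q$-weight more than $\nu(S)$. The ports outside $N$ with label $1-c$ occur in no leaning child, and by $(*)$ they too weigh more than $\nu(S)$. The stored weights are at least $w_Q$, so $S$ satisfies the weight condition of a linking split.

Finally, $S$ is a patch. It is connected through vertices labelled $c$, which have load at most $B+k$, and through at most $k$ vertices of $N^\circ$, which have load at most $b$. So it meets at most $kb$ of the $c$-clusters, and its mass is at most $kbB$. ∎

### 4.2 Light and heavy ports

Linking splits make progress because the new ports they create are light. Queries, however, need (I-4). We obtain both by making ports heavy whenever we can afford it.

Let $\mu=4kW+2$. Every stable piece is *active* or *frozen*, and frozen pieces are grouped into *families*. To *classify* a piece $X$, we do the following. If $\omega(X)>\mu$, it becomes active. Otherwise all its ports are made heavy, and it becomes frozen as the only member of a new family.

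**Linking splits.** Newly exposed vertices are light on both sides, and all other ports keep their weights. Thus both sides have weight less than $\omega(X)$.

- If $X$ is frozen, both sides are frozen and replace $X$ in its family.
- If $X$ is active, we classify both sides. Before doing so, if both have weight more than $\mu$, we make $\mathrm{sep}(S)$ heavy on both sides.

**Forced changes.** Every other modification of a piece $X$ is *forced*: exposing a vertex, making a port heavy, or partitioning $X$ in any other way. If $X$ is frozen, we first make all its ports heavy. Newly exposed vertices, and all vertices shared by the resulting pieces, are made heavy. We then classify the resulting pieces.

Active pieces always have $\omega>\mu$, and frozen pieces have $\omega\le W\mu$.

**Lemma 15.** *(I-4) holds with $d=2^{W\mu}$.*

*Proof.* A vertex $z$ can be light only if it was first exposed by a linking split.

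Suppose the split piece was frozen. A piece leaves its family only through a forced change, which makes all its ports heavy. So $z$ is light only within that family. Weights decrease with each linking split, so a family has at most $2^{W\mu}$ members.

Suppose the split piece was active. Whenever an active piece is partitioned, its frozen parts have only heavy ports, and a shared vertex stays light in at most one part. So $z$ is light in at most one piece, and that piece is active. ∎

Let $\Lambda=3^{W\mu}+1$. Define the potential $\Phi=\sum_X\varphi(X)$ over the stable pieces, where
$$\varphi(X)=\begin{cases}3^{\omega(X)}&\text{if $X$ is frozen,}\\ \Lambda\,(\omega(X)-\mu/2)&\text{if $X$ is active.}\end{cases}$$
In both cases $\varphi(X)$ is at least the size of $X$.

**Lemma 16.** *A linking split decreases $\Phi$ by at least $1$. A forced change that results in $r$ pieces with overlap $\sigma$ increases $\Phi$ by at most $c_1(r+\sigma)$, where $c_1$ depends on $k$ but not on $b$.*

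*Proof.* Consider a linking split of $X$. If $X$ is frozen, the claim follows from $2\cdot3^{\omega-1}\le3^\omega-1$. If $X$ is active, there are three cases.

- Both sides are active. Their weights sum to at most $\omega(X)+2kW$, so $\Phi$ changes by at most $\Lambda(2kW-\mu/2)=-\Lambda$.
- One side is active. It has potential at most $\varphi(X)-\Lambda$, and the other side has potential at most $\Lambda-1$.
- Neither side is active. Their potentials sum to less than $2\Lambda\le\varphi(X)$.

For forced changes, note that $|\varphi(X)-\Lambda\omega(X)|\le\Lambda W\mu$ for every piece. So it suffices to bound the increase in total weight. Making a frozen piece heavy adds at most $W^2\mu$. Exposing a vertex or making it heavy adds at most $W$. The shared vertices add at most $2W\sigma$, and classification adds at most $W\mu r$. ∎

### 4.3 Maintaining a level

**Build.** Given level $j+1$ and a set of its loose edges that are to be loose at level $j$:

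1. Put all other pieces of level $j+1$ into one stable piece. Expose the ends of the loose edges as heavy ports, and classify the piece.
2. Partition it by Lemma 5, applied to the port sets of its children, weighted by size.
3. Expose every vertex of load more than $b$, and settle.

For any small cut, the set of $0$-children shares at most $\eta\le K$ vertices with the other children. By Lemmas 5(3) and 10(3), the pieces produced in item 2 are $J$-unbreakable. Lemma 13 then gives (I-1).

**Step.** After level $j+1$ has completed a step:

1. For each child that was refined, one at a time, apply Lemma 11 and settle.
2. Expose the vertices named by the step and make them heavy in all their pieces. Insert, delete or subdivide a loose edge if the step asks for it.
3. Expose every vertex of load more than $b$, and settle.

Between refinements, the children form a tiling in which every piece was a piece of level $j+1$ before or after the step. All of them are linked, by Lemma 14 with $Q=\emptyset$ and induction from level $h$. So Lemmas 11 and 13 restore (I-1) after each refinement, and the later splits preserve it.

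Subdividing a stable edge needs no separate treatment. A small cut of the new graph restricts to a small cut of the old graph, with no larger cost in any piece. So unbreakability and linkedness persist. The finest level at which the edge is stable sees one child refined into three single edges.

We now bound the size of a level. In the following lemma, a forced change that results in $r$ pieces counts as $r$ changes.

**Lemma 17.** *Suppose a level was built with $\ell$ loose edges, has since handled $t$ steps, and the next finer level has had size at most $M$ throughout. Then its size, and its total number of splits and forced changes, are at most*
$$c_2\,(\ell+t+1+M/b),$$
*where $c_2$ is an integer that depends on $k$ but not on $b$.*

*Proof.* By Lemma 16 it suffices to bound the initial potential and the sum of $r+\sigma$ over all forced changes. The initial potential and the size of the loose pieces are linear in $\ell+t+1$. By (I-4), the named vertices cause at most $3k(d+1)$ forced changes per step.

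A vertex exposed because of its load is a port of more than $b$ children, and it remains so. There are at most $M/b$ such vertices.

For $\theta\in\{b,\beta\}$, consider $\Psi_\theta=\sum_X\max\{0,\mathrm{mass}(X)-\theta\}$. Partitioning never increases it, and the total mass only grows. So its initial value and all its increases sum to at most $M$.

A density split decreases $\Psi_b$ by $b$. There are thus at most $M/b$ density splits, each with $r+\sigma\le2+\eta$.

A partition into $r\ge2$ pieces by Lemma 5 or Lemma 11 decreases $\Psi_\beta$ by $\beta(r-1)$, and it has $r+\sigma\le5K(r-1)$. Together these contribute at most $5KM/\beta=5M/b$. ∎

We fix $b=4c_2$. Since $c_2$ does not depend on $b$, the constants are well defined.

### 4.4 Representing a level

For each stable piece $X$ and each port $z$ of its children, we keep a record. It holds the list of children of $X$ at $z$, the load, and the weight if $z$ is exposed. Each child points to its records. A piece stores its mass, its weight, and lists of its children and ports.

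Each vertex exposed at level $j+1$ points to an entry at level $j$. This entry lists the vertex's light records, or its only record if it is unexposed.

When a piece is partitioned, one part keeps its identity: the side $X\setminus S$ in a split, and the main piece in Lemma 11. Only the children of the other parts are moved. This rule also determines the heirs seen by the next level.

**Lemma 18.** *In the setting of Lemma 17, the refinements that the level reports to the next coarser level have total volume $O(\ell+t+M+1)$. The level's total running time is $O(\ell+t+M+1)$ plus time linear in the volume reported to it.*

*Proof.* A split moves off a piece with at most $P$ ports. An application of Lemma 11 moves off pieces with $O(r)$ ports in total. Exposing a vertex adds one port. The volume bound now follows from Lemma 17.

A build takes $O(M+1)$ time apart from settling. A refinement of volume $\Delta$ changes $O(\Delta)$ records, and among them we find the vertices whose load has passed $b$. Every other change takes constant time per resulting piece.

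It remains to find the splits. A child lies in $O(1)$ patches, and these can be listed and tested in $O(1)$ time. We keep a queue of children to test, and add to it

- every new, changed or moved child;
- the children at a vertex when it becomes exposed;
- the children at a vertex whose load or weight changes, if its load is then at most $P$;
- after a change to a piece of mass at most $P+b$, all its children;
- after a change to a piece of weight at most $WP+k$, the children at its ports of load at most $P$.

The first three rules cover the conditions on a patch and its separator. The last two cover the conditions on the other side, which hold automatically when the piece has larger mass or weight. For the last rule, note that a linking split needs a port that occurs only in the patch, and such a port has load at most $P$.

Each vertex is exposed once, so the second rule adds $O(M)$ children in total. The other rules add $O(1)$ children per changed record or piece. ∎

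### 4.5 Implementing the operations

We restart the whole structure periodically. If $G$ has $m$ edges at a restart, we set $h=\lceil\log_2(2m+2)\rceil=O(\log n)$ and run for $\lfloor m/2\rfloor+1$ steps. During this time $G$ has at most $2^h$ edges.

When level $j$ is built, its loose edges are the $2^{j+1}$ loose edges of level $j+1$ with the smallest keys, or all of them if there are fewer. We find them by linear-time selection. Each step is processed from level $h$ down to level $0$. When level $j$ has handled $2^j$ steps, we rebuild levels $j,\dots,0$.

**Lemma 19.** *Level $j$ has size at most $8c_2\,2^j$, and each of its stable edges has rank more than $2^j$.*

*Proof.* Both claims hold at level $h$. For $j<h$ we have $\ell+t+1\le4\cdot2^j$. By induction and Lemma 17, the size is at most
$$c_2\Big(4\cdot2^j+\frac{8c_2\,2^{j+1}}{4c_2}\Big)=8c_2\,2^j.$$
When level $j$ is built, a stable edge has rank more than $2^{j+1}$, either by induction or by the choice of the loose edges. At most $2^j$ edges are deleted before the next rebuild. ∎

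The operations are now implemented as follows.

- **InsertEdge** and **Subdivide**: Perform the steps at all levels.
- **DeleteEdge**: For each half of the edge, let $j$ be the largest level at which it is stable. Perform the step at the levels above $j$, and rebuild levels $j,\dots,0$. If it is loose everywhere, perform the step at all levels.
- **Cut**: Perform a step that names $U_0\cup U_1\cup F$. Then, before any rebuilding, apply Lemma 8 to level $0$.

**Theorem 1** (restated). *For every fixed $k$, there is a deterministic linear-space data structure that supports* InsertEdge, Subdivide *and* Cut *in $O(\log n)$ amortised time, and deletes an edge of rank $r$ in $O(\log n+r)$ amortised time.*

*Proof.* After a query step, $Q=U_0\cup U_1$ is exposed and heavy at every level. Settling does not undo this, since only newly exposed vertices become light. A small cut of $G$ is a small cut of every stable graph. By Lemma 14 and induction from level $h$, all pieces are $Q$-linked for it. So Lemma 8 gives the correct answer.

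By Lemmas 18 and 19, level $j+1$ reports volume $O(2^j)$ in its whole lifetime. Hence the whole lifetime of level $j$, including its build, costs $O(2^j)$. The lifetimes started by rebuilding levels $j,\dots,0$ therefore cost $O(2^j)$ together. We charge this cost as follows.

- A scheduled rebuild is charged to the $2^j$ steps that level $j$ has just handled. This is $O(1)$ per step and level.
- A rebuild caused by a deletion is charged to that deletion. The deleted half has rank at most $2r$, so $2^j<2r$ by Lemma 19.
- A restart is charged to the steps since the previous restart, at $O(1)$ each.

The space is $O(n+\sum_j2^j)=O(n+m)$. ∎

*Proof of Corollary 2.* For (1), replace each vertex by a clique of $k+2$ copies, whose edges have key $+\infty$. Replace each edge $uv$ by a new vertex joined to all copies of $u$ and $v$, using the key of $uv$. Ranks grow by a constant factor. After at most $k$ vertices and edges are removed, the surviving copies of a vertex are still connected to each other and to every surviving vertex that represents an incident edge. So minimum separators of size at most $k$ correspond to minimum edge cuts.

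For (2), we may assume $n>k$. Fix vertices $v_1,\dots,v_k$. A separator with fewer than $k$ vertices misses one of them. So for $i\le k$, the graph is $i$-connected if and only if all pairs $(v_a,v)$ with $v\ne v_a$ are $i$-connected. For $i=1,\dots,k$ in turn, scan these pairs, waiting at each one until it is $i$-connected. This uses at most $k^2n$ successful queries and one unsuccessful query per insertion. ∎

## 5 A Lower Bound for Sliding Windows

The encoding argument below is that of Pătraşcu and Demaine [18]. We include it to verify that the deletions can be made in first-in-first-out order.

*Proof of Theorem 3.* Let $s$ be a power of two. Arrange $n=s(s+1)$ vertices in columns $0,\dots,s$ of height $s$, with a perfect matching $\pi_i$ between columns $i$ and $i+1$. Let $i_0,\dots,i_{s-1}$ be the bit-reversal order of $0,\dots,s-1$.

First insert identity matchings in this order. In round $t$, delete $\pi_{i_t}$, which consists of the oldest edges, and insert a uniformly random matching in its place. Then, for each vertex of column $0$, ask whether it is connected to the vertex of column $i_t+1$ that lies on its path. There are $O(s^2)$ operations, and every answer is yes.

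Consider a dyadic interval of $2\ell$ rounds, with halves $I$ and $I'$. The indices of the two halves interleave, starting with one from $I$. So, given the matchings of all rounds outside $I$, the queries of $I'$ determine the matchings of $I$. These have entropy $\ell\log s!$.

Let $\mathcal W$ be the set of cells written during $I$. Let $\mathcal R$ be the set of cells read during $I'$ before being overwritten in $I'$. We encode the addresses of $\mathcal R\cap\mathcal W$ and their contents at the end of $I$. We also encode a set of addresses that contains $\mathcal W\setminus\mathcal R$ and avoids $\mathcal R\setminus\mathcal W$. A random set does this with probability at least $2^{-|\mathcal R|-|\mathcal W|}$. By a union bound, such a set can be specified within a fixed family using $O(|\mathcal R|+|\mathcal W|+\log n)$ bits.

The decoder simulates the operations before $I$, and then those of $I'$, trying every possible target for each query. It abandons a trial that reads a cell of the encoded set whose content it has neither received nor written during $I'$. A trial that is not abandoned is simulated correctly. The true query is never abandoned, and it is the only one with answer yes. Hence
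$$\mathbb E\big[\,|\mathcal R\cap\mathcal W|\log n+|\mathcal R|+|\mathcal W|+\log n\,\big]=\Omega(\ell s\log s).$$

Sum over all dyadic intervals, and let $T$ be the total number of probes. Each read contributes to $\mathcal R\cap\mathcal W$ for at most one interval, and each probe lies in $O(\log s)$ intervals. So $(\mathbb E[T]+s)\log n=\Omega(s^2\log^2s)$, and $\mathbb E[T]=\Omega(s^2\log n)$. ∎

In the model of Theorem 1, the bound also holds for structures that only decide $k$-connectivity: add $k-1$ universal vertices whose edges are never deleted.

## 6 Conclusion and Open Problems

We have shown that pairwise $k$-vertex-connectivity with known deletion order has amortised complexity $\Theta(\log n)$ for every fixed $k$. The algorithm uses no structure theorem specific to $k$. It keeps a hierarchy of linked, unbreakable pieces and spends constant amortised time per level.

Three questions are left open by this work. The first is whether the bound can be made worst-case. Spreading out the rebuilds is not enough, since exposing one vertex can set off a long sequence of linking splits. The second is whether insertions alone allow inverse-Ackermann time for $k$-vertex-connectivity for every $k$, as they do for $k\le3$. The third is whether $O(\log n)$ time is possible with no information about future deletions.

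## 7 Declaration of AI Usage

The results and text of this paper were produced by an AI system (Claude). They have not been refereed or formally verified.

## References

1. F. Adena, M. Henzinger, C. Kern, D. Rutschmann. Incremental exact vertex connectivity. arXiv:2610.21531, 2026.
2. J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.
3. J. van den Brand, S. Forster, Y. Nazari, A. Polak. On dynamic graph algorithms with predictions. *SODA*, 2024.
4. P. Chalermsook, S. Das, Y. Kook, B. Laekhanukit, Y. P. Liu, R. Peng, M. Sellke, D. Vaz. Vertex sparsification for edge connectivity. *SODA*, 2021.
5. N. I. Christiansen, E. Rotenberg. Deterministic incremental triconnectivity in $O(\log^2 n)$ worst-case time. arXiv:2610.32721, 2026.
6. G. Di Battista, R. Tamassia. On-line planarity testing. *SIAM J. Comput.*, 1996.
7. G. Di Battista, R. Tamassia. On-line maintenance of triconnected components with SPQR-trees. *Algorithmica*, 1996.
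8. D. Eppstein, Z. Galil, G. F. Italiano, A. Nissenzweig. Sparsification: a technique for speeding up dynamic graph algorithms. *J. ACM*, 1997.
9. J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM*, 2001.
10. J. Holm, W. Nadara, E. Rotenberg, M. Sokołowski. Fully dynamic biconnectivity in $\tilde O(\log^2 n)$ time. *STOC*, 2025.
11. J. Holm, E. Rotenberg. Worst-case polylog incremental SPQR-trees: embeddings, planarity, and triconnectivity. *SODA*, 2020.
12. W. Jin, X. Sun. Fully dynamic $s$-$t$ edge connectivity in subpolynomial time. *FOCS*, 2021.
13. A. Kanevsky, R. Tamassia, G. Di Battista, J. Chen. On-line maintenance of the four-connected components of a graph. *FOCS*, 1991.
14. T. Korhonen. Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more. arXiv:2411.02658, 2024.
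15. T. Korhonen. Dynamic treewidth in logarithmic time. arXiv:2504.02790, 2025.
16. J. A. La Poutré. Maintenance of triconnected components of graphs. *ICALP*, 1992.
17. Q. C. Liu, V. Srinivas. The predicted-updates dynamic model: offline, incremental, and decremental to fully dynamic transformations. arXiv:2307.08890, 2023.
18. M. Pătraşcu, E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.*, 2006.
19. B. Peng, A. Rubinstein. Fully-dynamic-to-incremental reductions with known deletion order (e.g. sliding window). arXiv:2211.05178, 2022.
20. R. Peng, B. Sandlund, D. D. Sleator. Optimal offline dynamic 2, 3-edge/vertex connectivity. *WADS*, 2019.
21. N. Robertson, P. D. Seymour. Graph minors X: Obstructions to tree-decomposition. *J. Combin. Theory Ser. B*, 1991.
22. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.
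23. R. E. Tarjan. Efficiency of a good but not linear set union algorithm. *J. ACM*, 1975.
24. J. Westbrook, R. E. Tarjan. Maintaining bridge-connected and biconnected components on-line. *Algorithmica*, 1992.
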